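\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\hgt}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gm}{\gamma}
\newcommand{\sgm}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crit}{crit}
\numberwithin{equation}{section}

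\begin{document}
\title{A numerical criterion for Lipschitz equi-singularity of real families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W_y)_{y\in P}$ be a continuous globally subanalytic family of closed
subsets of $\Rn$, possibly singular and unbounded, over a compact base.

We attach to each fibre a number, its height. It is the supremum of the
distances from the origin to the tangent spaces of the logarithmic images of
the spaces of configurations of at most $2^n$ points of the fibre. We prove
that the family is trivialised by Lipschitz isotopies along all subanalytic
paths of $P$ if and only if the heights are bounded. One-point configurations
characterize in the same way the Malgrange-Rabier condition at infinity, up to
ramification of the parameter. When the fibres are smooth, the criterion is the
boundedness of a curvature integral, and the continuity of a single total
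absolute curvature implies Lipschitz equi-singularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a family $(W_y)_{y\in P}$ of non-empty closed subsets of $\Rn$, with
total space $W\subset\Rn\times P$ and projection
$$
\vp:W\to P .
$$
Equi-singularity theory asks when the fibres can be carried one onto another by
homeomorphisms of a prescribed quality, and whether this can be read off from
numbers attached to each fibre separately.

For complex families the second question has classical answers. Teissier
characterized the Whitney conditions by the constancy of polar multiplicities
\cite{Te}. Tib\u{a}r characterized $t$-regularity at infinity of families of
affine hypersurfaces by the constancy of global polar numbers \cite{Ti}. At the
Lipschitz level the case of plane curves goes back to Pham and Teissier
\cite{PT}, and Gaffney introduced infinitesimal conditions on pairs of points
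\cite{Ga}. See also the recent numerical criterion for Zariski equi-singularity
of surfaces \cite{PP}.

For real families the known results run in one direction: a regularity
condition implies the continuity of certain curvature invariants. This is the
content of \cite{CM,NV} along Verdier and Whitney strata. At infinity, Dutertre
and Grandjean \cite{DG} proved that the Malgrange-Rabier condition (MR) of
\cite{Ra,KOS} implies the continuity of the Lipschitz-Killing curvature
densities. They present their theorem as a first step towards numerical
criteria which would \emph{characterize} regularity.

This paper gives such a criterion for (MR), and another for Lipschitz
equi-singularity. The second holds in all dimensions and for arbitrary
singularities, at finite distance and at infinity. Two observations lead to
them. (i) In logarithmic coordinates, the members of a subanalytic family move
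with integrable speed exactly when their tangent spaces stay at bounded distance
from the origin. (ii) By the finiteness principle for Lipschitz selections
\cite{Sh,FS}, a Lipschitz vector field can be assembled from velocities of
configurations of $2^n$ points.

\medskip
Throughout, \emph{definable} means globally subanalytic. We assume that $W$ is
definable, that $P\subset\R^s$ is compact, and that the family is
\emph{continuous}, meaning that $(p,y)\mapsto\dist(p,W_y)$ is continuous. Our
results concern I) arbitrary families and II) families of sub-manifolds.

\smallskip\noindent
I) The Lipschitz constant $\Lip$ is a norm on the Lipschitz mappings
$\Rn\to\Rn$ fixing $0$. A \emph{Lipschitz isotopy} over a path
$\gm:[0,1]\to P$ is a family of bi-Lipschitz homeomorphisms $h_t$ of $(\Rn,0)$
with
$$
h_0={\rm id},\qquad h_t(W_{\gm(0)})=W_{\gm(t)},
$$
such that $t\mapsto h_t$ is continuous and has finite length for this norm. The
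family is \emph{Lipschitz equi-singular} if there is a Lipschitz isotopy over
every definable path of $P$. This is a parametrization-free form of triviality
by Lipschitz vector fields, which is what Lipschitz stratifications provide
\cite{Mo,Pa}, and which is called strong bi-Lipschitz triviality in \cite{FR}.

Let $X\subset\Rn$ be closed and definable. To distinct points
$x_1,\dots,x_k$ of $X\setminus 0$, with $x_0:=0$, associate
$$
\Log(x):=\left(\frac{x_j-x_i}{|x_j-x_i|},\ \log|x_j-x_i|\right)_{0\le i<j\le k}.
$$
Let $\hgt_k(X)$ be the supremum of the distances from the origin to the affine
tangent spaces of the image of $\Log$ (Definition \ref{def:height}). The
\emph{height} of $X$ is
$$
\hgt(X):=\max_{k\le N}\hgt_k(X),\qquad N:=2^n .
$$

\medskip\noindent
{\bf Theorem I.} {\em
1) The height of every closed definable set is finite
(Corollary \ref{cor:finite}).
\\
2) The family $(W_y)_{y\in P}$ is Lipschitz equi-singular if and only if
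$y\mapsto\hgt(W_y)$ is bounded (Theorem \ref{thm:main}).
\\
3) In that case, for each $c\in P$ there are $C,\alpha>0$ such that, for $y$
near $c$, some bi-Lipschitz homeomorphism $h$ of $(\Rn,0)$ satisfies
$h(W_c)=W_y$ and $\Lip(h-{\rm id})\le C|y-c|^\alpha$ (Theorem \ref{thm:main}).
\\
4) In general, the parameters near which the height is unbounded form a closed
definable set of dimension less than $\dim P$ (Corollary \ref{cor:finite}).}

\medskip\noindent
II) Assume now that $W$ is the part over $P$ of a closed $C^3$ sub-manifold on
which $\vp$ is a submersion, with fibres of positive dimension which avoid the
origin. All degenerations then occur at infinity, as in \cite{DG}. Let $z^\perp$
be the foot of the perpendicular from the origin to the tangent space at
$z=\Log(x)$. As $x$ runs over the $N$-point configurations of a fibre $X$, the
pairs $(z,z^\perp)$ describe a sub-manifold $\Gamma(X)$. With $|K|$ its absolute
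Lipschitz-Killing curvature, set
$$
\cK(X):=\int_{\Gamma(X)}|K|,\qquad \cE(X):=\int_{\Gamma(X)}|z^\perp|\,|K| .
$$

\medskip\noindent
{\bf Theorem II.} {\em
1) The function $y\mapsto\hgt_1(W_y)$ is bounded if and only if (MR) holds along
every definable arc of $P$ after a substitution $t=u^q$
(Theorem \ref{thm:MR}).
\\
2) The family is Lipschitz equi-singular if and only if $y\mapsto\cE(W_y)$ is
bounded (Theorem \ref{thm:curv}).
\\
3) If $y\mapsto\cK(W_y)$ is continuous, the family is Lipschitz equi-singular.
This function is always continuous outside a set of dimension less than $\dim P$
(Theorem \ref{thm:curv}).}

\medskip
The substitution in point 1) cannot be avoided by any criterion bearing on the
fibres alone (Example \ref{ex:cubic}). Lipschitz equi-singularity does not
follow from (MR) (Example \ref{ex:contact}). The exact criteria above are
boundedness criteria: the continuity of $\cK$ is only proved to be sufficient.
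We claim no criterion for the mere existence of bi-Lipschitz homeomorphisms
between the fibres, without control of their dependence on the parameter.

Generic bi-Lipschitz triviality is due to Mostowski, Parusi\'nski and Valette
\cite{Mo,Pa,Va}. Their constructions involve choices, and do not decide whether
a given parameter is exceptional. A canonical non-Archimedean notion of
triviality is studied in \cite{BH}. To our knowledge, Theorem I is the first
necessary and sufficient condition for Lipschitz equi-singularity of general
real families in terms of a number attached to the fibres. The angle which enters
$\hgt_1$ is that of spherical regularity at infinity \cite{dAG,DG}. The use of
extremal arcs follows \cite{Ku,dA}. The mapping $\Log$ is modelled on the usual
coordinates of compactified configuration spaces \cite{FM,Si}.

\medskip
Sections \ref{sec:misc} and \ref{sec:suban} contain preliminaries. The height is
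defined in Section \ref{sec:height} and the speed of a family in Section
\ref{sec:speed}. Section \ref{sec:criterion} compares the two. The comparison is
applied to (MR) in Section \ref{sec:MR}, to Lipschitz triviality in Section
\ref{sec:triv}, and to curvature integrals in Section \ref{sec:curv}.

\section{Miscellaneous}\label{sec:misc}

Euclidean spaces carry the scalar product $\la-,-\ra$ and the norm $|-|$. The
supremum of an empty set of non-negative numbers is $0$.

Let $X\subset\Rn$ be closed and let $x\in X$. A vector $\xi$ is a \emph{proximal
normal} to $X$ at $x$ if, for some $\ve>0$, the point $x$ is a nearest point of
$X$ to $x+\ve\xi$. We denote by $T_xX$ the vector space orthogonal to all the
proximal normals at $x$. For a $C^2$ sub-manifold it is the usual tangent space.

\begin{lemma}\label{lem:tangent}
Let $\beta:(-\ve,\ve)\to X$ be differentiable at $0$, with $\beta(0)=x$. Then
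$\beta'(0)\in T_xX$.
\end{lemma}
\begin{proof}
If $x$ is a nearest point to $p$, then $t\mapsto|p-\beta(t)|^2$ has a minimum at
$0$. Thus $\la p-x,\beta'(0)\ra=0$.
\end{proof}

\section{On subanalytic sets}\label{sec:suban}

We use freely cell decomposition, definable choice and the {\L}ojasiewicz
inequality \cite{BM,DM2}. A \emph{definable arc} is the germ at $0^+$ of a
definable mapping of one variable $t$. Its coordinates are convergent Puiseux
series. In particular a bounded arc has a limit and has finite length.

Sets defined with the help of the logarithm belong to the larger structure
$\R_{\rm an,exp}$, which is o-minimal as well \cite{DM1}. We will say so
explicitly when this structure is needed.

A function is \emph{analytic on $[0,1]^m$} if it is analytic on a neighbourhood
of this cube. We need the following form of Hironaka's theorem.

\begin{theorem}\label{thm:rect}
Let $D$ be a definable set, with finitely many bounded definable functions $f_i$
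and finitely many positive definable functions $r_j$ on it. Then $D$ is the
union of the images of finitely many definable mappings $\psi:(0,1)^m\to D$,
with $m\ge0$ depending on $\psi$, such that:

(i) each $f_i\circ\psi$ extends analytically to $[0,1]^m$;

(ii) each $r_j\circ\psi$ is a monomial with integer exponents times a positive
analytic function on $[0,1]^m$.
\end{theorem}

This is the rectilinearization theorem \cite[Theorem 0.2]{BM}, followed by the
normal crossings theorem \cite[Theorem 4.4]{BM}. They are applied to the graph
of the functions $f_i$, $r_j/(1+r_j)$ and $1/(1+r_j)$ over a bounded copy of $D$.

\medskip\noindent
{\bf Strata.} We take a $C^1$ cell decomposition compatible with $W$, with the
parameters as first coordinates. It gives finite partitions of $W$ and of $P$
into definable $C^1$ manifolds, called strata, such that $\vp$ maps each stratum
$S$ of $W$ submersively onto a stratum $Q$ of $P$. These partitions are fixed
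from now on. No regularity condition between strata is required.

\section{Configurations and height}\label{sec:height}

Let $\Conf_k(X)$ be the set of $k$-tuples $x=(x_1,\dots,x_k)$ of distinct points
of $X\setminus0$. The mapping $\Log$ embeds $\Conf_k(\Rn)$ properly in
$E_k:=(\Rn\times\R)^{k(k+1)/2}$. Its differential is semi-algebraic. With
$x_0=v_0=0$, it satisfies
\begin{equation}\label{eq:metric}
|D_x\Log\cdot v|^2=\sum_{0\le i<j\le k}\frac{|v_j-v_i|^2}{|x_j-x_i|^2}.
\end{equation}

\begin{definition}\label{def:height}
Let $X$ be closed and let $x\in\Conf_k(X)$. The \emph{normal space} $N_x$ is the
orthogonal complement in $E_k$ of
$$
D_x\Log\,(T_{x_1}X\times\dots\times T_{x_k}X).
$$
Let $z^\perp$ be the orthogonal projection of $z=\Log(x)$ onto $N_x$. The
\emph{$k$-th height} of $X$ is
$$
\hgt_k(X):=\sup_x|z^\perp|
=\sup\{|\la\nu,\Log(x)\ra| : x\in\Conf_k(X),\ \nu\in N_x,\ |\nu|=1\}.
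$$
\end{definition}

For $k=1$ the mapping $\Log$ is conformal onto a cylinder, and we find
$$
|z^\perp|^2=1+(\log|x|)^2\,\dist\left(\frac{x}{|x|},T_xX\right)^2 .
$$

Fix a non-empty finite set $I$ of positive integers and write
$\hgt_I:=\max_{k\in I}\hgt_k$. We will use $I=\{1\}$, $I=\{N\}$ and
$I=\{1,\dots,N\}$. Let $D_I$ be the set of triples $(y,x,\nu)$ with $y\in P$,
$x\in\Conf_k(W_y)$ for some $k\in I$, and $\nu$ a unit vector of $N_x$. This set
is definable, since only the differential of $\Log$ is involved.

Consider a definable mapping $(y,x,\nu)$ from a definable set $D$ to $D_I$. Apply
Theorem \ref{thm:rect} to the coordinates of $y$, of $\nu$ and of the unit
vectors $(x_j-x_i)/|x_j-x_i|$, and to the positive functions $|x_j-x_i|$. On each
of the resulting cubes, with coordinates $w_1,\dots,w_m$, we get
$$
z:=\Log(x)=\sum_l a_l\log w_l+\zeta(w),
$$
where the $a_l$ are constant vectors and $y,\nu,\zeta$ are analytic on
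$[0,1]^m$. We call these cubes \emph{monomial charts}. Finitely many mappings
$D\to D_I$ can be treated at once. Setting $b_l:=\la\nu,a_l\ra$ gives the two
formulae on which the paper rests:
\begin{equation}\label{eq:key}
\la\nu,z\ra=\sum_l b_l\log w_l+O(1),\qquad
\left\la\nu,\frac{\dd z}{\dd w_l}\right\ra=\frac{b_l}{w_l}+O(1).
\end{equation}
The face $\{w_l=0\}$ of $[0,1]^m$ is \emph{bad} if $b_l$ does not vanish
identically on it.

\begin{lemma}\label{lem:face}
If the face $\{w_l=0\}$ is not bad, then $b_l\log w_l$ and $b_l/w_l$ are bounded.
If it is bad, then $\la\nu,z\ra$ is unbounded near each of its points.
\end{lemma}
\begin{proof}
In the first case $b_l=O(w_l)$. In the second case, the relative interior points
of the face at which $b_l\ne0$ are dense in the face, by analyticity. Near such a
point, $b_l\log w_l$ is the only unbounded term in the first formula of
\eqref{eq:key}.
\end{proof}

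\section{The speed of a family}\label{sec:speed}

Let $(p,y)$ lie in the stratum $S$ over $Q$, and let $e\in T_yQ$. The set of
\emph{admissible velocities} of $p$ in the direction $e$ is
$$
A(p,y,e):=\{v\in\Rn:(v,e)\in T_{(p,y)}S\}+T_pW_y .
$$
By Lemma \ref{lem:tangent}, the tangent space at $p$ to the fibre of $S$ is
contained in $T_pW_y$. Thus $A(p,y,e)$ is a coset of $T_pW_y$, and it depends
linearly on $e$.

For $(y,x,\nu)\in D_I$ we define a linear form on $T_yQ$ by
$$
\tau_{x,\nu}(e):=\la\nu,D_x\Log\cdot v\ra,\qquad\text{where } v_i\in A(x_i,y,e).
$$
It does not depend on the choice of $v$.

\begin{definition}
The \emph{speed} of the family at $y$ in the direction $e$ is
$$
\sgm_I(y,e):=\sup\{|\tau_{x,\nu}(e)|:(y,x,\nu)\in D_I\}\in[0,+\infty].
$$
\end{definition}

The speed is definable. For each $y$ it is a semi-norm, possibly with infinite
values. Projecting onto $N_x$ shows that
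\begin{equation}\label{eq:dual}
\sgm_I(y,e)=\sup_{k\in I,\ x\in\Conf_k(W_y)}\
\min\{|D_x\Log\cdot v| : v_i\in A(x_i,y,e)\}.
\end{equation}

Let $(y(t),x(t),\nu(t))$ be a $C^1$ curve of $D_I$ such that each
$(x_i(t),y(t))$ stays in one stratum. The velocities $x_i'$ are admissible, so
\begin{equation}\label{eq:tau}
\tau_{x,\nu}(y')=\la\nu,z'\ra .
\end{equation}
This applies to every definable arc of $D_I$. Along such an arc
$z(t)=a\log t+\zeta(t)$, where $a$ is constant and $\zeta$ is a bounded definable
arc. We call
$$
\kappa:=\la\nu(0),a\ra
$$
the \emph{residue} of the arc. Puiseux expansions give, for some $\ve>0$,
\begin{equation}\label{eq:arc}
\tau_{x,\nu}(y')=\frac{\kappa}{t}+O(t^{\ve-1}),\qquad
\la\nu,z\ra=\kappa\log t+O(1).
\end{equation}

\begin{lemma}\label{lem:arc}
Let $\gm$ be a definable arc of $P$, and let $\sgm(t):=\sgm_I(\gm(t),\gm'(t))$.
Then $\sgm(t)=O(1/t)$, and exactly one of the following holds:

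(a) every definable lift of $\gm$ to $D_I$ has residue $0$, and
$\sgm(t)=O(t^{\ve-1})$ for some $\ve>0$;

(b) some definable lift has non-zero residue, and $t\sgm(t)$ has a positive limit.
\end{lemma}
\begin{proof}
If $\gm$ has no lift, then $\sgm=0$ and (a) holds. Otherwise definable choice
gives a lift with
$$
|\tau_{x,\nu}(\gm')|\ge\min(\sgm(t)/2,\ t^{-2}).
$$
By \eqref{eq:arc} the left-hand side is $O(1/t)$. So for small $t$ the minimum is
$\sgm(t)/2$, and $\sgm(t)=O(1/t)$. If all residues vanish, the same lift gives
the estimate in (a). If some lift has residue $\kappa\ne0$, then
$\lim t\sgm(t)\ge|\kappa|$.
\end{proof}

In case (a) we say that $\gm$ is \emph{$I$-slow}. This is equivalent to the
integrability of $\sgm$ at $0$.

\section{Bounded height and integrable speed}\label{sec:criterion}

The height depends on one fibre only, whereas the speed depends on the way the
fibres fit together. The next result relates them.

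\begin{proposition}\label{prop:criterion}
The following statements are equivalent.

(i) The function $y\mapsto\hgt_I(W_y)$ is bounded on $P$.

(ii) There are a constant $C$ and finitely many analytic mappings
$\psi:[0,1]^m\to P$ such that the sets $\psi((0,1)^m)$ cover $P$, each lies in
one stratum, and
$$
\sgm_I(\psi(w),D_w\psi\cdot e)\le C|e|\qquad\text{for } w\in(0,1)^m,\ e\in\R^m .
$$

(iii) Every definable arc of $P$ is $I$-slow.
\end{proposition}
\begin{proof}
(i) $\Rightarrow$ (ii). We show, by induction on the dimension, that every
definable subset $R$ of a stratum of $P$ is covered by such mappings. We may
assume that $R$ is a $C^1$ cell.

The set $R'$ of points $y\in R$ at which $\sgm_I(y,-)$ is not finite on $T_yR$
has smaller dimension than $R$. Otherwise one of the coordinate vector fields of
$R$ would have infinite speed on an open subset, hence along a definable arc,
against Lemma \ref{lem:arc}. The induction hypothesis takes care of $R'$.

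For $y\in R\setminus R'$, the restrictions to $T_yR$ of the forms
$\tau_{x,\nu}$ make up a bounded set. Let $r$ be the dimension of its linear
span. Choose definably $r$ of them,
$$
\tau_j=\tau_{x^j(y),\nu^j(y)}|_{T_yR},\qquad j=1,\dots,r,
$$
so that $|\tau_1\wedge\dots\wedge\tau_r|$ is at least half of its supremum. By
Cramer's rule, every other form of the set is a combination of the $\tau_j$ with
coefficients in $[-2,2]$. Therefore
\begin{equation}\label{eq:cramer}
\sgm_I(y,e)\le2\sum_j|\tau_j(e)|\qquad\text{for } e\in T_yR .
\end{equation}
Partition $R\setminus R'$ so that on each piece the number $r$ and the sizes of
the tuples $x^j$ are constant, and each $(x^j_i(y),y)$ stays in one stratum.
Cover each piece by charts $\psi$ which are monomial for all the mappings
$y\mapsto(y,x^j(y),\nu^j(y))$.

By (i), the functions $\la\nu^j,\Log(x^j)\ra$ are bounded. By Lemma
\ref{lem:face} no face is bad, for any $j$. Then \eqref{eq:tau}, \eqref{eq:key}
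and Lemma \ref{lem:face} show that all the $\tau_j(\dd\psi/\dd w_l)$ are bounded.
We conclude with \eqref{eq:cramer}.

\smallskip
(ii) $\Rightarrow$ (iii). A definable arc of $P$ has the form $\psi(w(t))$ for
some $\psi$ and some definable arc $w$ of $(0,1)^m$. Its speed is at most
$C|w'(t)|$, which is integrable.

\smallskip
(iii) $\Rightarrow$ (i). Cover $D_I$ itself by monomial charts. In one of them
put $w_l=t$ and fix the other coordinates in $(0,1)$. This gives a definable arc
of $D_I$, whose residue is the value of $b_l$ at the corresponding point of the
face $\{w_l=0\}$. By (iii) this residue is zero. So no face is bad, and
$\la\nu,z\ra$ is bounded on $D_I$ by \eqref{eq:key} and Lemma \ref{lem:face}.
\end{proof}

\begin{corollary}\label{cor:finite}
1) For every closed definable set $X$, the number $\hgt_I(X)$ is finite.

2) The set $\Delta_I$ of points of $P$ near which $y\mapsto\hgt_I(W_y)$ is
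unbounded is closed, definable and of dimension less than $\dim P$.
\end{corollary}
\begin{proof}
For 1), take $P$ to be a point. Every arc has speed zero, so (iii) holds.

For 2), cover $D_I$ by monomial charts. Let $B$ be the union of the images of the
bad faces under the mappings $w\mapsto y(w)$. It is compact and definable. By
Lemma \ref{lem:face} it is contained in $\Delta_I$. If $c\notin B$ and $y(w)$ is
close to $c$, then $w$ stays away from the bad faces, so that $\la\nu,z\ra$ stays
bounded. Hence $\Delta_I=B$.

Finally, $y\mapsto\hgt_I(W_y)$ is real valued by 1), and is definable in
$\R_{\rm an,exp}$. Its points of discontinuity therefore form a set of dimension
less than $\dim P$. This set contains $\Delta_I$.
\end{proof}

\section{Height and Malgrange-Rabier condition}\label{sec:MR}

This section and Section \ref{sec:curv} take place in the following setting.

\medskip\noindent
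{\bf Smooth setting.} The family is the restriction to $P$ of a family over an
open set $U\supset P$, whose total space is a closed definable $C^3$
sub-manifold of $\Rn\times U$. The projection $\vp$ is a submersion onto $U$. Its
fibres have positive dimension and do not contain $0$.

\medskip
Such a family is continuous, and there is $\delta>0$ such that $|p|\ge\delta$ for
all $p\in W_y$ and $y\in P$. The admissible velocities in the direction $e$ are
exactly the vectors $v$ for which $(v,e)$ is tangent to the total space.

Recall that (MR) holds at a value $c$ if $|p|$ times the smallest singular value
of $D_{(p,y)}\vp$ is bounded below by a positive constant, for $|p|$ large and $y$
near $c$ \cite{Ra,DG}. Since $\vp$ is a submersion, this amounts to the following:
there is $C$ such that for $y$ near $c$, every $p\in W_y$ has in every direction
$e$ an admissible velocity $v$ with
\begin{equation}\label{eq:MR}
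|v|\le C\,|p|\,|e| .
\end{equation}

\begin{theorem}\label{thm:MR}
In the smooth setting, $y\mapsto\hgt_1(W_y)$ is bounded on $P$ if and only if for
every definable arc $\gm$ of $P$ there is an even integer $q>0$ such that
$u\mapsto\gm(u^q)$ is analytic at $0$ and the family $(W_{\gm(u^q)})_u$ satisfies
(MR) at $u=0$.
\end{theorem}
\begin{proof}
Take $I=\{1\}$, and let $\sgm(t)$ be the speed along $\gm$. The mapping
$u\mapsto\gm(u^q)$ is analytic for all sufficiently divisible $q$. By
\eqref{eq:metric}, \eqref{eq:dual} and \eqref{eq:MR}, the new family satisfies
(MR) at $0$ if and only if $u^{q-1}\sgm(u^q)$ is bounded for small $u\ne0$. (The
estimate at $u=0$ then follows by continuity.) In case (a) of Lemma \ref{lem:arc}
this holds as soon as $q\ve\ge1$. In case (b) it holds for no $q$. We conclude
with Proposition \ref{prop:criterion}.
\end{proof}

\begin{example}\label{ex:cubic}
Let $f(a,b)=b^3+b/(1+a^2)$. Let $W_t$, for $|t|\le1$, be the level $\{f=t\}$
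translated by $(0,2)$. Condition (MR) fails at $0$, because
$|a|\,|\nabla f(a,0)|\to0$ as $a\to\infty$. The level is the graph of a function
$b(a,t)$, and
$$
\left|\frac{\dd b}{\dd t}\right|=\Big(3b^2+\frac1{1+a^2}\Big)^{-1}\le|t|^{-2/3}.
$$
So the family $(W_{u^3})_u$, which has the same members, satisfies (MR).
\end{example}

\section{Lipschitz selections and triviality results}\label{sec:triv}

We return to arbitrary continuous families. In this section $I=\{1,\dots,N\}$
with $N=2^n$, and we write $\sgm$ for $\sgm_I$. The finiteness principle below is
due to Fefferman and Shvartsman. The case of affine subspaces was proved earlier
by Shvartsman \cite{Sh}.

\begin{theorem}[{\cite[Theorem 1.1]{FS}}]\label{thm:FS}
There is a constant $C_n$ with the following property. Let $M$ be a metric space,
and for each $p\in M$ let $F(p)\subset\Rn$ be non-empty, compact and convex.
Suppose that on every subset of $M$ with at most $2^n$ points there is an
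$L$-Lipschitz mapping $v$ with $v(p)\in F(p)$. Then there is such a mapping on the
whole of $M$ which is $C_nL$-Lipschitz.
\end{theorem}

A Lipschitz mapping $v:\Rn\to\Rn$ is an \emph{admissible field} for $(y,e)$ if
$v(0)=0$ and $v(p)\in A(p,y,e)$ for all $p\in W_y\setminus0$.

\begin{lemma}\label{lem:field}
Every admissible field satisfies $\sgm(y,e)\le N\Lip(v)$. If $\sgm(y,e)$ is
finite, there is an admissible field with $\Lip(v)\le C_n\sgm(y,e)$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:metric} and \eqref{eq:dual}.

For the second, put $L=\sgm(y,e)$ and $M=W_y\cup\{0\}$. Let $F(0)=\{0\}$, and for
$p\ne0$ let
$$
F(p)=\{v\in A(p,y,e):|v|\le L|p|\}.
$$
Let $x_1,\dots,x_k$ be the non-zero points of a subset of $M$ with at most $N$
points. By \eqref{eq:dual} and \eqref{eq:metric} they have admissible velocities
with $|v_j-v_i|\le L|x_j-x_i|$ for $0\le i<j\le k$. The inequalities with $i=0$
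say that $v_j\in F(x_j)$. So Theorem \ref{thm:FS} applies. Kirszbraun's theorem
extends the resulting mapping to $\Rn$.
\end{proof}

Along a definable path $\gm:[0,1]\to P$, the speed $\sgm(\gm(t),\gm'(t))$ is
defined for all but finitely many $t$. The next proof is a variant of the
classical invariance argument with proximal normals \cite{Bo}.

\begin{proposition}\label{prop:flow}
Let $\gm:[0,1]\to P$ be a definable path whose speed is at most $L$ for all but
finitely many $t$, and let $\Lambda=C_nL$. Then there is a Lipschitz isotopy
$(h_t)$ over $\gm$. It is the flow of a $\Lambda$-Lipschitz vector field,
measurable in time, and it satisfies
$$
\Lip(h_t-h_{t'})\le\Lambda\exp(\Lambda)\,|t-t'| .
$$
\end{proposition}
\begin{proof}
\emph{Step 1: the flow.} Let $V$ be the space of $\Lambda$-Lipschitz mappings of
$\Rn$ vanishing at $0$. It is compact and metrizable for locally uniform
convergence. Discard the finitely many exceptional times, and let $G$ be the set
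of pairs $(t,v)$ such that $v\in V$ is admissible for $(\gm(t),\gm'(t))$. By Lemma
\ref{lem:field}, $G$ has a non-empty section over each remaining $t$.

The set $G$ is Borel. Indeed, the pairs $(p,t)$ with $p\in W_{\gm(t)}\setminus0$
fall into finitely many cells on which $A(p,\gm(t),\gm'(t))$ varies continuously.
So the triples $(p,t,v)$ which violate admissibility form a countable union of
compact sets, and their projection is the complement of $G$. The Jankov-von
Neumann theorem \cite[18.1]{Ke} now gives a Lebesgue measurable section
$t\mapsto v_t$ of $G$.

Let $h_t$ be the flow of $v_t$. It fixes $0$. By Gr\"onwall's lemma, $h_t$ and
$h_t^{-1}$ are $\exp(\Lambda)$-Lipschitz. The announced estimate follows from
$h_t-h_{t'}=\int_{t'}^tv_u\circ h_u\,\rd u$.

\smallskip
\emph{Step 2: a differential inequality.} Let $d(p,t):=\dist(p,W_{\gm(t)})$, and
choose definably a nearest point $\pi(p,t)$. There is a dense open definable set
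$\Omega\subset\Rn\times(0,1)$, avoiding the exceptional times, near each point of
which the following hold: $\gm$ and $\pi$ are $C^1$, the pair $(\pi,\gm)$ stays in
one stratum, and each of $d$ and $\pi$ vanishes either everywhere or nowhere. We
claim that
\begin{equation}\label{eq:ineq}
|\dd_td+\la\nabla_pd,v_t(p)\ra|\le\Lambda d\qquad\text{on }\Omega .
\end{equation}
This is clear where $d$ vanishes. Elsewhere $\xi:=(p-\pi)/d$ is a unit proximal
normal at $\pi$. Differentiating $d=|p-\pi|$ and using Lemma \ref{lem:tangent}, we
get
$$
\nabla_pd=\xi,\qquad \dd_td=-\la\xi,\dd_t\pi\ra .
$$
If $\pi\ne0$, then $\dd_t\pi$ and $v_t(\pi)$ are both admissible velocities, so
their difference is orthogonal to $\xi$. If $\pi$ vanishes near the point, both
are zero. In either case the left-hand side of \eqref{eq:ineq} equals
$|\la\xi,v_t(p)-v_t(\pi)\ra|$, which is at most $\Lambda d$.

\smallskip
\emph{Step 3: invariance.} By \eqref{eq:ineq}, $|\dd_td|\le\Lambda(d+|p|)$ on
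$\Omega$. For almost every $p$, all but finitely many points of
$\{p\}\times[0,1]$ lie in $\Omega$. The function $d$ is continuous, and is
$1$-Lipschitz in $p$. It follows that $d$ is locally Lipschitz on
$\Rn\times[0,1]$.

The complement of $\Omega$ has measure zero, and each $h_t$ is bi-Lipschitz. By
Fubini's theorem, for almost every $p$ the point $(h_t(p),t)$ lies in $\Omega$ for
almost every $t$. For such $p$, integrating \eqref{eq:ineq} gives
$$
\exp(-\Lambda)\,d(p,0)\le d(h_t(p),t)\le\exp(\Lambda)\,d(p,0).
$$
By continuity this holds for all $p$. Hence $h_t(W_{\gm(0)})=W_{\gm(t)}$.
\end{proof}

\begin{proposition}\label{prop:converse}
If there is a Lipschitz isotopy over a definable path $\gm$, then the speed along
$\gm$ is integrable.
\end{proposition}
\begin{proof}
Let $\ell(t)$ be the length of the isotopy over $[0,t]$. The number
$1/\Lip(h_t^{-1})$ is positive and depends continuously on $t$. So
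$\Lip(h_t^{-1})\le C$ for some $C$.

Each function $u\mapsto h_u(p)$ has bounded variation. Thus, for almost every $t$,
the function $\ell$ and the functions $u\mapsto h_u(p)$ with $p\in\mathbb{Q}^n$
are differentiable at $t$, and near $t$ the path $\gm$ is $C^1$ and stays in one
stratum. Fix such a $t$ and put $g_u:=h_u\circ h_t^{-1}$. As $u\to t$, the
quotients $(g_u-{\rm id})/(u-t)$ have Lipschitz constant at most $C\ell'(t)+o(1)$.
They converge on a dense set, hence everywhere. Their limit $v$ satisfies $v(0)=0$
and $\Lip(v)\le C\ell'(t)$.

We check that $v$ is admissible. Let $p\in W_{\gm(t)}$. Choose a $C^1$ curve
$(p(u),\gm(u))$ in the stratum of $(p,\gm(t))$, with $p(t)=p$. The curve
$\beta(u):=g_u^{-1}(p(u))$ lies in $W_{\gm(t)}$, and
$$
p(u)-g_u(p)=g_u(\beta(u))-g_u(p)=\beta(u)-p+O\big(|u-t|\,|\beta(u)-p|\big).
$$
So $\beta$ is differentiable at $t$, with $\beta'(t)=p'(t)-v(p)$. By Lemma
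\ref{lem:tangent} this vector lies in $T_pW_{\gm(t)}$. Therefore
$v(p)\in A(p,\gm(t),\gm'(t))$.

Lemma \ref{lem:field} gives $\sgm(\gm(t),\gm'(t))\le NC\ell'(t)$ for almost every
$t$, and $\ell'$ is integrable.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
For a continuous definable family of non-empty closed sets over a compact base
$P$, the following statements are equivalent.

(1) The function $y\mapsto\hgt(W_y)$ is bounded.

(2) Every definable path of $P$ has a definable reparametrization over which the
family is trivialised by the flow of a vector field which vanishes at $0$, is
measurable in time and is uniformly Lipschitz on $\Rn$.

(3) The family is Lipschitz equi-singular.

\noindent
If they hold, then for each $c\in P$ there are $C,\alpha>0$ such that, for $y$ near
$c$, some bi-Lipschitz homeomorphism $h$ of $(\Rn,0)$ satisfies $h(W_c)=W_y$ and
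$\Lip(h-{\rm id})\le C|y-c|^\alpha$.
\end{theorem}
\begin{proof}
Assume (1), and let $\gm$ be a definable path. By Lemma \ref{lem:arc}, its speed is
finite outside a finite set. Being definable, the speed is locally bounded outside
a finite set of times $t_i$. Proposition \ref{prop:criterion} shows that it is
$O(|t-t_i|^{\ve-1})$ near each $t_i$. Choose a definable piecewise $C^1$
reparametrization of the form $t=t_i\pm|u-u_i|^q$ near these times, with
$q\ve\ge1$, and with bounded derivative elsewhere. The speed becomes bounded, and
Proposition \ref{prop:flow} gives (2).

The flow in (2) is a Lipschitz isotopy, and this notion does not depend on the
parametrization. So (2) implies (3).

Assume (3). Since $P$ is compact, every definable arc extends to a path. By
Proposition \ref{prop:converse} it is $I$-slow. Proposition \ref{prop:criterion}
gives (1).

For the last statement, take the mappings $\psi$ of Proposition
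\ref{prop:criterion}(ii). If $y$ is close enough to $c$, then $y=\psi(w)$ with
$w\in(0,1)^m$, for some $\psi$ which takes the value $c$ on $[0,1]^m$. The
{\L}ojasiewicz inequality provides $w'\in\psi^{-1}(c)$ with
$|w-w'|\le C|y-c|^\alpha$. Apart from $w'$, the segment $[w',w]$ lies in the open
cube. The path $t\mapsto\psi(w'+t(w-w'))$ therefore has speed $O(|w-w'|)$. We apply
Proposition \ref{prop:flow} and take $h=h_1$.
\end{proof}

\begin{remark}
If no fibre contains the origin, requiring $h_t(0)=0$ costs nothing. Indeed,
consider an isotopy of finite length for the norm $|h(0)|+\Lip(h)$. In the proof of
Proposition \ref{prop:converse}, replace $v$ by $v-\chi\,v(0)$, where $\chi$ is a
fixed Lipschitz function which equals $1$ at $0$ and vanishes on all the fibres.
The speed is again integrable.
\end{remark}

\begin{remark}
Suppose that $P=[0,1]$ and that $W$ is semi-algebraic with algebraic coefficients.
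The speed $\sgm(t)$ is then computable by quantifier elimination. The family is
Lipschitz equi-singular if and only if $|t-c|\,\sgm(t)\to0$ as $t\to c$, for every
$c\in P$. Lipschitz equi-singularity of such families is therefore decidable.
\end{remark}

\begin{example}\label{ex:contact}
For $|t|\le1$, let $W_t\subset\R^2$ be the union of the line $b=1$ and of the curve
$$
b=1+\frac{t^2}{1+a^2}+\frac1{(1+a^2)^2}.
$$
The vertical velocities are bounded, so (MR) holds at $0$. At distance $R\gg1$ from
the origin, the gap between the two components has order $R^{-4}$ if $t=0$, and
order $t^2R^{-2}$ otherwise. Hence no bi-Lipschitz homeomorphism of the plane maps
$W_0$ onto $W_t$ for $t\ne0$. In this family $\hgt_1$ is bounded and $\hgt$ is not.
\end{example}

\section{Curvature integrals and Lipschitz equi-singularity}\label{sec:curv}

We work in the smooth setting of Section \ref{sec:MR}, with $I=\{N\}$. The fibres
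are infinite, so any configuration of fewer than $N$ points extends to one of $N$
points. By \eqref{eq:metric} and \eqref{eq:dual}, the speeds for $\{N\}$ and for
$\{1,\dots,N\}$ coincide. By Proposition \ref{prop:criterion} and Theorem
\ref{thm:main}, the family is Lipschitz equi-singular if and only if every definable
arc is $\{N\}$-slow.

For a fibre $X$, let
$$
\Gamma(X):=\{(z,z^\perp):z\in\Log(\Conf_N(X))\}\subset E_N\times E_N .
$$
It is a closed $C^2$ sub-manifold. Its absolute Lipschitz-Killing curvature $|K|$ at
a point is the integral, over the unit normal vectors $\eta$, of $|\det II_\eta|$,
where $II_\eta$ is the second fundamental form in the direction $\eta$.

Let $\Sigma$ be the unit sphere of $E_N\times E_N$. For $\eta\in\Sigma$, let
$\crit(X,\eta)$ be the set of non-degenerate critical points of $\la\eta,-\ra$ on
$\Gamma(X)$. By Sard's theorem, for almost every $\eta$ there is no other critical
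point. The area formula for the Gauss mapping gives, as in \cite{CL},
\begin{equation}\label{eq:CL}
\cK(X)=\int_\Sigma\#\crit(X,\eta)\,\rd\eta,\qquad
\cE(X)=\int_\Sigma\ \sum_{\crit(X,\eta)}|z^\perp|\ \rd\eta .
\end{equation}
The sets $\crit(W_y,\eta)$ are discrete and form a family definable in
$\R_{\rm an,exp}$. Their cardinalities are thus uniformly bounded, and so is
$\cK(W_y)$.

\begin{proposition}\label{prop:jump}
Let $\gm$ be a definable arc of $P$, with limit $c$, which is not $\{N\}$-slow. Then
$$
\liminf_{t\to0}\cK(W_{\gm(t)})>\cK(W_c)\qquad\text{and}\qquad
\lim_{t\to0}\cE(W_{\gm(t)})=+\infty .
$$
\end{proposition}
\begin{proof}
Points of the fibres have norm at least $\delta$, so that
$|x_j-x_i|\le(2/\delta)|x_i||x_j|$. Hence the quantities
$$
\log|x_j|\quad(1\le j\le N),\qquad
\log|x_i|+\log|x_j|-\log|x_j-x_i|\quad(1\le i<j\le N)
$$
are bounded below, uniformly over $P$. They form a basis of the linear forms in the
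logarithmic coordinates of $E_N$, and the other coordinates of $\Log$ are bounded.
Let $\mathcal{L}\subset E_N$ be the open cone of vectors $\lambda$ for which the
logarithmic part of $\la\lambda,-\ra$ has positive coefficients in this basis. For
$\lambda\in\mathcal{L}$, the function $\la\lambda,z\ra$ is proper on each
$\Gamma(W_y)$, and is bounded below uniformly in $y$.

By Lemma \ref{lem:arc}, $\gm$ has a lift $(\gm,x,\nu)$ with $z(t)=a\log t+O(1)$ and
$\la\nu(0),a\ra\ne0$. The orthogonal projection $\Pi(t)$ onto $N_{x(t)}$ is a bounded
definable arc. Therefore
$$
z^\perp(t)=a^\perp\log t+O(1),\qquad a^\perp:=\Pi(0)a .
$$
The vector $a^\perp$ is not zero, because $\la\nu(0),a^\perp\ra=\la\nu(0),a\ra$. So
$$
O:=\{(-\lambda,\mu)\in\Sigma:\ \lambda\in\mathcal{L},\
\la\mu,a^\perp\ra<\la\lambda,a\ra\}
$$
is a non-empty open subset of $\Sigma$.

Let $\eta=(-\lambda,\mu)\in O$, and let $f:=\la\mu,z^\perp\ra-\la\lambda,z\ra$ be the
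corresponding linear function. On each $\Gamma(W_{\gm(t)})$ the vector $z^\perp$ is
bounded, by Corollary \ref{cor:finite}. So $f$ attains its maximum there. Along the
lift we have
$$
f=\big(\la\mu,a^\perp\ra-\la\lambda,a\ra\big)\log t+O(1)\longrightarrow+\infty .
$$
Thus the maximum value tends to $+\infty$. Since $\la\lambda,z\ra$ is bounded below,
$|z^\perp|$ tends to $+\infty$ at the maximum points.

Take any sequence $t_j\to0$. For almost every $\eta\in\Sigma$, all the critical points
of $\la\eta,-\ra$ on all the $\Gamma(W_{\gm(t_j)})$ are non-degenerate. By the implicit
function theorem, the finitely many points of $\crit(W_c,\eta)$ are limits of points of
$\crit(W_{\gm(t_j)},\eta)$. If $\eta\in O$, the maximum point is one more critical point
for large $j$, since it leaves every compact set. Fatou's lemma and \eqref{eq:CL} give
$$
\liminf_j\cK(W_{\gm(t_j)})\ge\cK(W_c)+{\rm vol}(O),\qquad
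\lim_j\cE(W_{\gm(t_j)})=+\infty .
$$
\end{proof}

The last main result follows.

\begin{theorem}\label{thm:curv}
In the smooth setting, the following statements hold.

(1) The family is Lipschitz equi-singular if and only if $y\mapsto\cE(W_y)$ is bounded
on $P$.

(2) If $y\mapsto\cK(W_y)$ is continuous on $P$, the family is Lipschitz equi-singular.

(3) The function $y\mapsto\cK(W_y)$ is continuous outside a subset of $P$ which is
definable in $\R_{\rm an,exp}$ and has dimension less than $\dim P$.
\end{theorem}
\begin{proof}
If the family is Lipschitz equi-singular, then $\cE\le\hgt\cdot\cK$ is bounded, by
Theorem \ref{thm:main}. Otherwise some definable arc is not $\{N\}$-slow. Proposition
\ref{prop:jump} then shows that $\cE$ is unbounded and that $\cK$ is discontinuous.
This proves (1) and (2).

The integer valued function $(y,\eta)\mapsto\#\crit(W_y,\eta)$ is definable in
$\R_{\rm an,exp}$. It is therefore locally constant outside a set $B\subset P\times\Sigma$
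of dimension less than $\dim P+\dim\Sigma$. The parameters $y$ for which the fibre $B_y$
has positive measure form a set of dimension less than $\dim P$. At every other
parameter, $\cK$ is continuous by \eqref{eq:CL} and dominated convergence.
\end{proof}

\end{document}
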